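\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathrm{T}}

\title{Optimal Rates without Tuning: Adaptive Generalized Alternating Projections on Convex Sets and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over-relaxation accelerates alternating projections, but the right amount depends on an angle that is rarely known. F\"alt and Giselsson proposed to estimate this angle from the last two steps. We prove that their adaptive method, which has no parameters and no restarts, is optimal for arbitrary closed convex sets. Its angle estimates decrease monotonically and never fall below the angle $\theta$ of linear regularity. The iterates converge at least at the rate $(1-\sin\theta)/(1+\sin\theta)$, and the iteration count matches a lower bound for projection methods, including its leading constant. The same method has the optimal order of convergence under every H\"older error bound and in the absence of regularity. No smoothness or finite identification is needed. We also obtain the optimal linear rate locally for smooth manifolds and prox-regular sets.
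\end{abstract}

\section{Introduction}

The method of alternating projections (AP) looks for a common point of two sets by projecting onto each of them in turn. Its speed is governed by the angle at which the sets meet. For two subspaces with Friedrichs angle $\theta$, its rate is $\cos^2\theta$, and several relaxed variants improve on this \cite{BBNPW}. F\"alt and Giselsson \cite{FG17} showed that the generalized alternating projections method (GAP), with both projections relaxed by $\alpha^*(\theta)$, has the rate $\gamma(\theta)$, where
\begin{equation}\label{eq:opt}
\alpha^*(\theta)=\frac{2}{1+\sin\theta},\qquad
\gamma(\theta)=\frac{1-\sin\theta}{1+\sin\theta}.
\end{equation}
These are also the parameter and the rate of Young's successive over-relaxation \cite{Young}. They reduce the iteration count from order $\theta^{-2}$ to order $\theta^{-1}$. In \cite{FG23}, the same rate was obtained near regular intersections of smooth manifolds, and for convex sets whose smooth boundaries are identified by the algorithm.

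Two obstacles separate these results from a general-purpose method. The first is nonsmoothness. Identification can fail already for a polyhedral cone and a line, and general convex sets were left open in \cite{FG23}. The second is that $\theta$ is unknown. Adaptive choices of the relaxation have a long tradition for linear systems \cite{HY}. The adaptive method GAPA of \cite{FG17} replaces $\theta$ in \eqref{eq:opt} by the angle between the two most recent steps. For subspaces, this estimate was shown there to be conservative, and its convergence was observed numerically. A remark in \cite{FG23} explains its convergence for solid sets with smooth boundaries, where each set has a single normal direction. We know of no convergence rate for GAPA, even on subspaces.

For general convex sets, linear regularity gives linear convergence of AP, with an iteration count of order $\theta^{-2}$ \cite{BB}. There are local counterparts for non-convex sets \cite{LM,LLM}. The order $\theta^{-1}$ can be reached by restarting an accelerated gradient method \cite{NNG}. Unknown regularity constants are then handled by a search over restart schedules, or by running several copies of the method, at an additional cost \cite{RA,RG}. Recent sharp analyses of projection methods concern subspaces \cite{Bello} or smooth intersections \cite{ZC}.

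In this paper, we remove both obstacles. We study GAPA started in one of the two sets with an unrelaxed iteration. For any two closed convex sets with a common point, its angle estimates decrease to a limit $\theta_\infty$, and its convergence rate is exactly $\gamma(\theta_\infty)$. If the sets are linearly regular with constant $1/\sin(\theta/2)$, then $\theta_\infty\ge\theta$ (Theorem~\ref{thm:rate}). The guarantee is also uniform. For $\theta\le\pi/4$, the distance to the intersection is reduced by a factor $\delta$ within
\[
(1+o(1))\,\frac{\log(1/\delta)}{\log(1/\gamma(\theta))}
\]
iterations, where $o(1)$ tends to zero with $\delta$ independently of the sets, the dimension and $\theta$ (Theorem~\ref{thm:complexity}). Without regularity, the gap between successive projections is $O(1/k)$ (Theorem~\ref{thm:gap}). Under a H\"older error bound, the exponent known for AP \cite{BLY} is doubled (Theorem~\ref{thm:holder}). All three bounds are optimal among methods that take linear combinations of projections, even if such a method is told the regularity constants (Section~\ref{sec:lower}). In Section~\ref{sec:manifolds}, we extend the linear rate to manifolds and prox-regular sets.

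The proofs do not linearize the iteration. They rest on two inequalities for three consecutive normal vectors, which force the angles between these vectors to decrease. For unrelaxed projections, a related monotonicity of the ratios of step lengths was found by Luke, Teboulle and Thao \cite{LTT}.

\section{Notation}

We work in $\R^n$ with the Euclidean norm. The distance to a closed set $X$ is denoted by $d_X$, and $\Pi_Xz$ is a nearest point of $X$ to $z$, chosen arbitrarily if there are several. Throughout, $A$ and $B$ are closed sets and $C=A\cap B$ is non-empty. We write $\log_+t=\max\{\log t,0\}$. Unless stated otherwise, $K\ge1$ is an absolute constant whose value may change between occurrences.

\section{Preliminaries}

\begin{defin}[relaxed projection]
For $\alpha\in\R$, let $\Pi_X^\alpha z=z+\alpha(\Pi_Xz-z)$.
\end{defin}

\begin{fact}[\cite{BC}]\label{fact:convex}
Let $X$ be closed and convex and let $q\in X$. Then $\ip{z-\Pi_Xz}{q-\Pi_Xz}\le0$, and $\|\Pi_X^\alpha z-q\|\le\|z-q\|$ for $\alpha\in[0,2]$.
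\end{fact}

\begin{defin}[prox-regularity \cite{PRT}]
A closed set $X$ is \emph{prox-regular} at $\bar x\in X$ if there are $L\ge0$ and a neighborhood $U$ of $\bar x$ such that every nearest point $p\in X$ to a point $z\in U$ satisfies
\begin{equation}\label{eq:prox}
\ip{z-p}{q-p}\le L\|z-p\|\,\|q-p\|^2\qquad\text{for all }q\in X\cap U.
\end{equation}
\end{defin}

Convex sets satisfy \eqref{eq:prox} with $L=0$. A $\mathcal C^2$ manifold satisfies it because $q-p$ is within $O(\|q-p\|^2)$ of the tangent space at $p$.

\begin{defin}[linear regularity]
Let $\theta\in(0,\pi/2]$. The sets $A$ and $B$ are \emph{$\theta$-regular} on $U$ if
\[
\sin(\theta/2)\,d_C(x)\le\max\{d_A(x),d_B(x)\}\qquad\text{for all }x\in U.
\]
The \emph{subtransversality constant} $\sr[A,B](\bar x)$ at $\bar x\in C$ is the supremum of all $\mu\ge0$ such that $\mu d_C\le\max\{d_A,d_B\}$ near $\bar x$, see \cite{KLT}.
\end{defin}

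This is the relation between angle and regularity that is used in \cite{FG23}. For subspaces, the principal angle decomposition \cite{BBNPW} gives $d_A^2+d_B^2\ge(1-\cos\theta_F)d_C^2$, where $\theta_F$ is the Friedrichs angle. We set $\theta_F=\pi/2$ if one subspace contains the other.

\begin{fact}\label{fact:sub}
Two subspaces are $\theta_F$-regular on $\R^n$.
\end{fact}

The rate per projection is $\tau(\phi)=\cos\phi/(1+\sin\phi)$ for $\phi\in[0,\pi/2]$. We use the following identities repeatedly:
\begin{equation}\label{eq:ident}
\gamma=\tau^2,\quad \alpha^*=1+\tau^2,\quad \alpha^*\cos\phi=2\tau,\quad
\tau\cos\phi=1-\sin\phi,\quad \tau'=\frac{-1}{1+\sin\phi}\in[-1,-\tfrac12].
\end{equation}

\section{Adaptive Generalized Alternating Projections}

In this section, we define the algorithm and prove three lemmas that serve both the convex and the non-convex case.

\begin{defin}[GAPA \cite{FG17}]\label{def:gapa}
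Let $x_0\in A$ and $\hat\theta_{-1}=\pi/2$. For $k=0,1,\dots$, put $\alpha=\alpha^*(\hat\theta_{k-1})$ and
\[
y_k=\Pi_B^\alpha x_k,\qquad x_{k+1}=\Pi_A^\alpha y_k,\qquad
\hat\theta_k=\arccos\frac{|\ip{x_k-y_k}{x_{k+1}-y_k}|}{\|x_k-y_k\|\,\|x_{k+1}-y_k\|}.
\]
\end{defin}

The first iteration has $\alpha=1$. If $y_0\in A$, then $y_0\in C$ and the method stops. \emph{We assume from now on that $y_0\notin A$.} We will see that the denominators then never vanish.

It is convenient to count single projections. Let $z_{2k}=x_k$ and $z_{2k+1}=y_k$, and let $X_j=B$ for even $j$ and $X_j=A$ for odd $j$. Define
\[
p_j=\Pi_{X_j}z_j,\qquad v_j=z_j-p_j,\qquad \ell_j=\|v_j\|,\qquad e_j=v_j/\ell_j .
\]
Then $z_{j+1}=z_j-\alpha_jv_j$, where $\alpha_j=1+\tau_j^2$ with $\tau_j\in[0,1]$. The analysis concerns the scalars
\[
c_j=\cos\phi_j=-\ip{e_j}{e_{j+1}},\qquad \chi_j=\ip{e_j}{e_{j+2}},\qquad t_j=\ell_{j+1}/\ell_j ,
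\]
and we abbreviate
\[
u_j=\tau_j^2/t_j,\qquad w_j=t_j-\tau_j,\qquad m_j=\tfrac12\alpha_{j+1}c_j,\qquad m_j'=\tfrac12\alpha_{j+1}c_{j+1}.
\]
Set $\phi_j=\pi/2$ for $j<0$. As long as the $c_j$ are non-negative, we have $\hat\theta_k=\phi_{2k}$ and
\begin{equation}\label{eq:lag}
\tau_j=\tau(\phi_{j^-}),\qquad\text{where } j^-=2\lfloor j/2\rfloor-2\in\{j-3,j-2\}.
\end{equation}
Since $z_{j+1}=p_j-\tau_j^2v_j=p_{j+1}+v_{j+1}$, the differences of the projections are
\begin{equation}\label{eq:diff}
g_j:=p_j-p_{j+1}=v_{j+1}+\tau_j^2v_j,\qquad
D_j:=p_j-p_{j+2}=v_{j+2}+\alpha_{j+1}v_{j+1}+\tau_j^2v_j .
\end{equation}
The points $p_j$ and $p_{j+2}$ belong to the same set. If that set is convex, then
\begin{equation}\label{eq:normal}
\ip{v_j}{D_j}\ge-\varepsilon_j\ell_j\ell_{j+1},\qquad
\ip{v_{j+2}}{D_j}\le\varepsilon_j\ell_{j+2}\ell_{j+1}
\end{equation}
holds with $\varepsilon_j=0$, by Fact~\ref{fact:convex}.

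\begin{lem}[three consecutive normals]\label{lem:three}
Let $v_j,v_{j+1}\ne0$ and let \eqref{eq:normal} hold with $\varepsilon_j\ge0$. Then
\begin{equation}\label{eq:A}
\ip{e_j}{v_{j+2}}/\ell_{j+1}\ge 2m_j-u_j-\varepsilon_j .
\end{equation}
If also $v_{j+2}\ne0$, then the left-hand side equals $t_{j+1}\chi_j$, and
\begin{align}
\alpha_{j+1}(c_{j+1}-c_j)&\ge(t_{j+1}-u_j)(1-\chi_j)-2\varepsilon_j,\label{eq:M}\\
(t_{j+1}-m_j')^2&\le(m_j-u_j)^2+m_j'^2-m_j^2+(t_{j+1}+u_j)\varepsilon_j.\label{eq:Q}
\end{align}
\end{lem}
\begin{proof}
Insert \eqref{eq:diff} into \eqref{eq:normal}. The first inequality becomes \eqref{eq:A}, and the second becomes
\[
2m_j'\ge t_{j+1}+u_j\chi_j-\varepsilon_j .
\]
Adding this to \eqref{eq:A} gives \eqref{eq:M}. Adding $t_{j+1}$ times this inequality to $u_j$ times \eqref{eq:A} eliminates $\chi_j$, and completing the squares gives \eqref{eq:Q}.
\end{proof}

The next lemma turns \eqref{eq:Q} into an upper bound on $t_j$.

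\begin{lem}\label{lem:scalar}
Let $i<j$. Suppose that $t_l>0$, $w_l\ge0$ and $(t_{l+1}-m_l')^2\le(m_l-u_l)^2+\delta_l$ with $\delta_l\ge0$ for $i\le l<j$. Then
\[
w_j\le\frac1{j-i}+\sum_{l=i}^{j-1}\bigl(|m_l-\tau_l|+|m_l'-\tau_{l+1}|\bigr)+\Bigl(\sum_{l=i}^{j-1}\delta_l\Bigr)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $h(w)=w/(1+w)$. Since $\tau_l\le1$, we have $0\le\tau_l-u_l=\tau_lw_l/(\tau_l+w_l)\le h(w_l)$. Hence
\begin{equation}\label{eq:wrec}
w_{l+1}\le\sqrt{(h(w_l)+|m_l-\tau_l|)^2+\delta_l}+|m_l'-\tau_{l+1}| .
\end{equation}
Let $S_l$ and $\Delta_l$ denote the two sums in the statement, taken from $i$ to $l-1$. We use induction on the bound
\[
h(w_l)\le\frac1{l-i+1}+S_l+\sqrt{\Delta_l},
\]
which holds for $l=i$ since $h\le1$. For $a\ge0$, the triangle inequality in $\R^2$ gives
\[
\sqrt{(a+\sqrt{\Delta_l})^2+\delta_l}\le a+\sqrt{\Delta_{l+1}} .
\]
The bound and \eqref{eq:wrec} therefore imply $w_{l+1}\le1/(l-i+1)+S_{l+1}+\sqrt{\Delta_{l+1}}$, which is the claim for $j=l+1$. The function $h$ is increasing and $1$-Lipschitz on $[0,\infty)$, and $h(1/r)=1/(r+1)$. This gives the bound for $l+1$.
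\end{proof}

When the scalars converge, the iterates behave as they do for two lines in a plane. This allows us to compare the limiting angle with the subtransversality constant.

\begin{lem}\label{lem:limit}
Suppose that $\phi_j\to\phi\in(0,\pi/2)$, $t_j\to\tau(\phi)$ and $\chi_j\to1$. Then $z_j$ converges to a point $x^*\in C$, and $\|x_{k+1}-x^*\|/\|x_k-x^*\|\to\gamma(\phi)$. If $A$ and $B$ are prox-regular at $x^*$, then $\sr[A,B](x^*)\le\sin(\phi/2)$.
\end{lem}
\begin{proof}
Write $\tau=\tau(\phi)\in(0,1)$, $c=\cos\phi$ and $s=\sin\phi$. The $\ell_j$ decay geometrically, so $z_j$ and $p_j$ have a common limit $x^*\in C$, and $z_j-x^*=\sum_{i\ge j}\alpha_i\ell_ie_i$. We have $\alpha_j\to1+\tau^2$, $\|e_{j+2}-e_j\|\to0$ and $(1+\tau^2)/(1-\tau^2)=1/s$. Dominated convergence gives
\[
z_j-x^*=\frac{\ell_j}{s}(e_j+\tau e_{j+1})+o(\ell_j).
\]
Thus $\|z_j-x^*\|/\ell_j$ has a positive limit, which proves the claim on the rate.

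Put $r_j=\ell_j\tau^2/s$. Subtracting $v_j$ and using $1-s=\tau c$, we get
\begin{equation}\label{eq:planar}
\tau(p_j-x^*)=r_j(ce_j+e_{j+1})+o(\ell_j),\qquad
p_{j+1}-x^*=r_j(e_j+ce_{j+1})+o(\ell_j).
\end{equation}
We test subtransversality at $x_j'=x^*+r_j(e_j+e_{j+1})$.

The point $a=(1-\tau)x^*+\tau p_j$ is within $O(\ell_j^2)$ of $X_j$. Indeed, with $p=\Pi_{X_j}a$, \eqref{eq:prox} gives
\[
\|a-p\|^2=(1-\tau)\ip{a-p}{x^*-p}+\tau\ip{a-p}{p_j-p}\le\|a-p\|\,O(\ell_j^2).
\]
By \eqref{eq:planar}, both $a$ and $p_{j+1}$ are at distance $r_j(1-c)+o(\ell_j)$ from $x_j'$. Hence
\[
\max\{d_A(x_j'),d_B(x_j')\}\le 2r_j\sin^2(\phi/2)+o(\ell_j).
\]
Next, let $q=\Pi_Cx_j'$, so that $\|q-x^*\|=O(\ell_j)$. For $i\in\{j,j+1\}$, \eqref{eq:prox} gives $\ip{e_i}{q-p_i}\le O(\ell_j^2)$, and \eqref{eq:planar} gives $\ip{e_i}{p_i-x^*}=o(\ell_j)$. It follows that
\[
\ip{e_j+e_{j+1}}{x_j'-q}\ge r_j\|e_j+e_{j+1}\|^2-o(\ell_j),
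\]
and so $d_C(x_j')\ge2r_j\sin(\phi/2)-o(\ell_j)$. Since $x_j'\to x^*$, the result follows on dividing the two estimates.
\end{proof}

\section{Convex sets}

In this section, $A$ and $B$ are closed and convex, so \eqref{eq:normal} holds with $\varepsilon_j=0$. We write $d_j=d_C(z_j)$. By Fact~\ref{fact:convex}, $\|z_j-q\|$ is non-increasing and $\|p_j-q\|\le\|z_j-q\|$ for every $q\in C$. In particular,
\[
d_{j+1}\le d_j,\qquad d_C(p_j)\le d_j,\qquad \ell_j\le d_j .
\]
We begin with the property on which all later results depend.

\begin{thm}[monotone angles]\label{thm:mono}
All $v_j$ are non-zero, $\pi/2>\phi_0\ge\phi_1\ge\cdots$, and $t_j>\tau_j$ for all $j$. Consequently, $\tau_j\le\tau_{j+1}\le\tau(\phi_j)$.
\end{thm}
\begin{proof}
Since $y_0\notin A$, both $v_0$ and $v_1$ are non-zero. As $x_0\in A$, we have $0\ge\ip{v_1}{x_0-p_1}=\ip{v_1}{v_0+v_1}$. Therefore $c_0\ge t_0>0=\tau_0$.

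Suppose that $v_0,\dots,v_{j+1}\ne0$, that $0<c_0\le\dots\le c_j$, and that $t_j>\tau_j$. By \eqref{eq:lag} and \eqref{eq:ident},
\[
\tau_j\le\tau_{j+1}\le\tau(\phi_j),\qquad
m_j\ge\tfrac12\alpha_{j+1}\cos\phi_{(j+1)^-}=\tau_{j+1}.
\]
If $\tau_{j+1}>0$, then $u_j<\tau_{j+1}$. If $\tau_{j+1}=0$, then $u_j=0<m_j$. In both cases, $2m_j-u_j>\tau_{j+1}\ge u_j$. Inequality \eqref{eq:A} now shows that $v_{j+2}\ne0$ and
\[
t_{j+1}\ge t_{j+1}\chi_j>\tau_{j+1}\ge u_j .
\]
Then \eqref{eq:M} gives $c_{j+1}\ge c_j$, which completes the induction.
\end{proof}

The theorem bounds $t_j$ from below. We next show that this bound is nearly attained whenever the angle has been nearly constant for some time.

\begin{lem}\label{lem:key}
For $i\ge0$ and $j>i+3$,
\[
t_j\le\tau(\phi_j)+\frac1{j-i-3}+7\sqrt{\phi_i^2-\phi_j^2}.
\]
\end{lem}
\begin{proof}
Write $T_l=\tau(\phi_l)$. For $l\ge3$, Theorem~\ref{thm:mono} and \eqref{eq:ident} give
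\[
T_{l-3}\le\tau_l\le m_l\le T_l,\qquad T_{l-2}\le\tau_{l+1}\le m_l'\le T_{l+1}.
\]
By \eqref{eq:Q}, Lemma~\ref{lem:scalar} applies from index $i+3$ with $\delta_l=c_{l+1}^2-c_l^2\ge m_l'^2-m_l^2$. Its first sum is at most
\[
6(T_j-T_i)\le6(\phi_i-\phi_j)\le6\sqrt{\phi_i^2-\phi_j^2}.
\]
Its second sum is at most $\sin^2\phi_i-\sin^2\phi_j\le\phi_i^2-\phi_j^2$. Finally, $t_j\le T_j+w_j$.
\end{proof}

The following lemma relates the angles to the gaps $\|g_j\|$ and to the distance from $C$.

\begin{lem}\label{lem:wedge}
Let $b_j=\ell_j(t_j-\tau_j^2c_j)$. For all $j$,
\[
\|g_{j+1}\|\le\|g_j\|,\qquad
0<\|g_j\|\le\sqrt2\,b_j\le\sqrt2\,\phi_j\,d_C(p_j),\qquad
d_{j+1}\le3\,d_C(p_j).
\]
\end{lem}
\begin{proof}
Let $\mu=(2-\alpha_{j+1})/\alpha_{j+1}\in[0,1]$. By \eqref{eq:diff}, $g_{j+1}+g_j=D_j$ and
\[
g_{j+1}-g_j=(1+\mu)v_{j+2}-(1-\mu)\tau_j^2v_j-\mu D_j .
\]
The inner product of these two vectors is non-positive by \eqref{eq:normal}. This is the first claim.

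The component of $g_j$ along $e_{j+1}$ is $b_j>0$, and its orthogonal component has length $\ell_j\tau_j^2\sin\phi_j$. Since $t_j>\tau_j$ and $\tau_j\le\tau(\phi_j)$, \eqref{eq:ident} gives
\begin{equation}\label{eq:b}
b_j\ge\ell_j\tau_j(1-\tau_jc_j)\ge\ell_j\tau_j^2\sin\phi_j .
\end{equation}
Thus $\|g_j\|\le\sqrt2\,b_j$. For $q\in C$, we have $\ip{e_j}{p_j-q}\ge0$ and
\[
\ip{e_{j+1}}{p_j-q}=b_j+\ip{e_{j+1}}{p_{j+1}-q}\ge b_j .
\]
Adding these inequalities gives $b_j\le2\sin(\phi_j/2)\,d_C(p_j)$, which proves the second claim. Together with \eqref{eq:b}, it also gives
\[
\|z_{j+1}-p_j\|=\ell_j\tau_j^2\le\frac{d_C(p_j)}{\cos(\phi_j/2)}\le\sqrt2\,d_C(p_j),
\]
and the third claim follows.
\end{proof}

We can now bound the time during which the angle stays in a short interval. For $\epsilon\in(0,1/4]$, put
\[
\eta=\epsilon^2/600,\qquad \rho(\sigma)=\tau(\sigma)+\epsilon\sigma .
\]
By \eqref{eq:ident}, $\rho$ is decreasing on $[0,\pi/2]$ and $\log(1/\rho(\sigma))\ge\sigma/4$. We will also use the elementary bound
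\begin{equation}\label{eq:sum}
\sum_{r\ge0}\frac{1+r\log(1+\eta)}{(1+\eta)^r}\le\frac3\eta .
\end{equation}

\begin{lem}\label{lem:block}
Let $\sigma>0$ and suppose that $\sigma\le\phi_l\le(1+\eta)\sigma$ for $a\le l\le a'$. Then
\[
a'-a+1\le\frac4{\epsilon\sigma}+\frac{\log_+(5\sigma d_a/\|g_{a'}\|)}{\log(1/\rho(\sigma))}.
\]
\end{lem}
\begin{proof}
Let $N=3+\lceil2/(\epsilon\sigma)\rceil$. Since $\epsilon\sigma\le2/5$, we have $N+1\le4/(\epsilon\sigma)$, so we may assume that $a'\ge a+N$. For $a+N\le l\le a'$, Lemma~\ref{lem:key} gives
\[
t_l\le\tau(\sigma)+\epsilon\sigma/2+7\sigma\sqrt{3\eta}\le\rho(\sigma)<1 .
\]
Hence $\ell_{a'}\le\rho(\sigma)^{a'-a-N}d_a$. Moreover, $1-\tau_{a'}^2\le2\phi_{a'-3}$ and $1-c_{a'}\le\phi_{a'}$. Lemma~\ref{lem:wedge} therefore gives
\[
\|g_{a'}\|\le\sqrt2\,\ell_{a'}(1-\tau_{a'}^2c_{a'})\le3\sqrt2(1+\eta)\sigma\ell_{a'}\le5\sigma d_a\,\rho(\sigma)^{a'-a-N}.
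\]
Taking logarithms completes the proof.
\end{proof}

Our first rate needs no regularity. It holds from every starting index $i$, as if the algorithm had been restarted there.

\begin{thm}\label{thm:gap}
For $0\le i\le j$,
\begin{equation}\label{eq:master}
\|p_j-p_{j+1}\|\le\frac{K\,d_i}{j-i+1}.
\end{equation}
In particular, $\|\Pi_Bx_k-\Pi_Ay_k\|\le Kd_C(x_0)/(k+1)$. The sequence $(z_j)$ converges to a point $x^*\in C$.
\end{thm}
\begin{proof}
Take $\epsilon=1/4$, $\sigma_0=\|g_j\|/(\sqrt2\,d_i)$ and $\sigma_r=(1+\eta)^r\sigma_0$. By Lemma~\ref{lem:wedge}, $\phi_l\ge\sigma_0$ for $i\le l\le j$. By Theorem~\ref{thm:mono}, those $l$ for which $\sigma_r\le\phi_l<\sigma_{r+1}$ form an interval $[a,a']$, possibly empty. Since $d_a\le d_i$ and $\|g_{a'}\|\ge\|g_j\|$, Lemma~\ref{lem:block} bounds their number by
\[
\frac{16+4\log(4(1+\eta)^r)}{\sigma_r}.
\]
Summing with \eqref{eq:sum} gives $j-i+1\le K/\sigma_0$, which is \eqref{eq:master}.

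The bounded sequence $(p_j)$ thus has all its cluster points in $C$. Hence $d_C(p_j)\to0$, and $d_j\to0$ by Lemma~\ref{lem:wedge}. So $(z_j)$ has a cluster point $x^*\in C$. It converges to $x^*$ because $\|z_j-x^*\|$ is non-increasing.
\end{proof}

We now determine the asymptotic rate on every instance.

\begin{thm}\label{thm:rate}
The estimates $\hat\theta_k$ decrease to a limit $\theta_\infty\in[0,\pi/2)$, and
\begin{equation}\label{eq:cons}
\sin(\theta_\infty/2)\ge\sr[A,B](x^*).
\end{equation}
If $\theta_\infty=0$, then $\|x_k-x^*\|^{1/k}\to1$. Otherwise,
\[
\lim_{k\to\infty}\frac{\|x_{k+1}-x^*\|}{\|x_k-x^*\|}=\gamma(\theta_\infty).
\]
In particular, if the sets are $\theta$-regular near $x^*$, then $\phi_j\ge\theta$ for all $j$ and the limit is at most $\gamma(\theta)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:mono}, $\phi_j$ decreases to a limit $\theta_\infty$. Letting first $j$ and then $i$ tend to infinity in Lemma~\ref{lem:key}, and using $t_j>\tau_j$, we get $t_j\to\tau(\theta_\infty)$.

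If $\theta_\infty=0$, then $\ell_j^{1/j}\to1$, and $\ell_j\le\|z_j-x^*\|\le\|z_0-x^*\|$ gives the stated limit. By Lemma~\ref{lem:wedge},
\[
\max\{d_A(p_j),d_B(p_j)\}\le\|g_j\|\le\sqrt2\,\phi_jd_C(p_j),
\]
so $\sr[A,B](x^*)=0$ in this case.

If $\theta_\infty>0$, the right-hand side of \eqref{eq:A} tends to $\tau(\theta_\infty)>0$. Hence $\chi_j\to1$, and Lemma~\ref{lem:limit} applies.
\end{proof}

For subspaces, this confirms the numerical observation in \cite{FG17}.

\begin{cor}\label{cor:sub}
Let $A$ and $B$ be subspaces with $\theta_F<\pi/2$. For almost every $x_0\in A$, the estimates decrease to $\theta_F$ and the rate is $\gamma(\theta_F)$.
\end{cor}
\begin{proof}
Let $a\in A$ and $b\in B$ be principal vectors for $\theta_F$, and assume that $\ip{x_0}{a}\ne0$. The projection onto the plane spanned by $a$ and $b$ commutes with $\Pi_A$ and $\Pi_B$. In this plane, the components of $v_j$ are $\lambda_jf_j$, where $f_j=f_{j+2}$ is a unit normal to the corresponding line. Choose the signs so that $\lambda_0>0$ and $\ip{f_0}{f_1}=-\cos\theta_F$. Since $f_1\perp v_0+v_1$ and $f_j\perp D_j$,
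\[
\lambda_1=\lambda_0\cos\theta_F,\qquad
\lambda_{j+2}=\alpha_{j+1}\lambda_{j+1}\cos\theta_F-\tau_j^2\lambda_j .
\]
In particular, $y_0\notin A$. Fact~\ref{fact:sub} and Theorem~\ref{thm:rate} give $\cos\theta_F\ge c_j$. The induction in Theorem~\ref{thm:mono} then shows that $\lambda_{j+1}/\lambda_j>\tau_j$ for all $j$. Therefore
\[
\liminf_{j\to\infty}\lambda_{j+1}/\lambda_j\ge\tau(\theta_\infty)+\alpha^*(\theta_\infty)(\cos\theta_F-\cos\theta_\infty).
\]
As $\lambda_j\le\ell_j$ and $t_j\to\tau(\theta_\infty)$, this forces $\theta_\infty=\theta_F$.
\end{proof}

An asymptotic rate leaves open the possibility of a long transient. The next theorem excludes it. In this theorem and the following one, $U$ is an open ball that contains $x_0$ and is centered at a point of $C$. It contains all $z_j$, all $p_j$, and $x^*$.

\begin{thm}\label{thm:complexity}
Let $A$ and $B$ be $\theta$-regular on $U$, where $\theta\le\pi/4$, and let $\Lambda\ge1$. Then
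\[
d_C(x_k)\le e^{-\Lambda}d_C(x_0)\qquad\text{whenever}\qquad
k\ge\frac{\Lambda+K\Lambda^{3/4}}{\log(1/\gamma(\theta))}.
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:rate}, $\phi_l\ge\theta$ for all $l$. Fix $\epsilon\in(0,1/4]$, put $\sigma_r=(1+\eta)^r\theta$, and partition $\{0,\dots,2k-1\}$ into the intervals $[a,a']$ on which $\sigma_r\le\phi_l<\sigma_{r+1}$. Lemma~\ref{lem:wedge} and regularity at $p_{a'}$ give
\[
d_{a'+1}\le\frac{3\|g_{a'}\|}{\sin(\theta/2)}\le\frac{7\|g_{a'}\|}{\theta}.
\]
By Lemma~\ref{lem:block}, therefore,
\[
a'-a+1\le\frac4{\epsilon\sigma_r}+\frac{4\log(35(1+\eta)^r)}{\sigma_r}+\frac{\log(d_a/d_{a'+1})}{\log(1/\rho(\theta))}.
\]
When we sum over the intervals, the last terms telescope. With \eqref{eq:sum}, we obtain
\[
2k\le\frac{\log(d_0/d_{2k})}{\log(1/\rho(\theta))}+\frac K{\epsilon^3\theta}.
\]
Let $\lambda=\log(1/\tau(\theta))=\int_0^\theta\sec\phi\,d\phi$, so that $\theta\le\lambda\le\sqrt2\,\theta$. Since $1/\tau(\theta)\le5/2$,
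\[
\log(1/\rho(\theta))\ge\lambda-\tfrac52\epsilon\theta\ge\frac{\lambda}{1+7\epsilon}.
\]
If $d_{2k}>e^{-\Lambda}d_0$, it follows that $2k\lambda<(1+7\epsilon)\Lambda+K\epsilon^{-3}$. Choose $\epsilon=\Lambda^{-1/4}/4$ and note that $2\lambda=\log(1/\gamma(\theta))$.
\end{proof}

\begin{thm}\label{thm:holder}
Suppose that $d_C\le\kappa\max\{d_A,d_B\}^\nu$ on $U$, where $\nu\in(0,1)$. Then, with $K_\nu$ depending only on $\nu$,
\[
d_C(x_k)\le K_\nu\,\kappa^{1/(1-\nu)}\,k^{-\nu/(1-\nu)}\qquad\text{for all }k\ge1.
\]
\end{thm}
\begin{proof}
Let $q=\nu/(1-\nu)$ and $E_j=j^qd_j$. The error bound at $x_0$ gives $d_0\le\kappa d_0^\nu$, so $E_1\le\kappa^{1/(1-\nu)}$. For $j\ge2$ and $i=\lfloor j/2\rfloor\ge j/3$, Lemma~\ref{lem:wedge} and \eqref{eq:master} give
\[
d_j\le3\kappa\|g_{j-1}\|^\nu\le3\kappa(2Kd_i/j)^\nu .
\]
Since $q=\nu+q\nu$, this implies $E_j\le K'\kappa E_i^\nu$ with $K'=3(2K3^q)^\nu$. By induction, $E_j\le(K'\kappa)^{1/(1-\nu)}$ for all $j\ge1$.
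\end{proof}

\begin{rem}
Theorems~\ref{thm:rate} and~\ref{thm:complexity} apply to all pairs of polyhedra, and thus to linear programs written in feasibility form. They cover the cone and the line used in \cite{FG23} to show that identification can fail. Theorem~\ref{thm:holder} applies to convex semialgebraic sets, where the corresponding bound for AP is $O(k^{-\nu/(2-2\nu)})$ \cite{BLY}. We have not tried to make $K$ small.
\end{rem}

\subsection{Lower bounds}\label{sec:lower}

We compare GAPA with all methods whose query points and output lie in the linear span of $x_0$ and the projections computed so far. The coefficients may be chosen in any way, with full knowledge of the regularity constants. The example below is a version of the classical chain construction \cite[Sec.~2.1]{Nesterov}.

\begin{prp}\label{prp:lower}
For every $k\ge1$ and $\theta\in(0,\pi/2)$, there are affine sets $A,B\subset\R^{4k}$ that are $\theta$-regular on $\R^{4k}$, and a point $x_0\in A\setminus B$, such that the output $x$ of any such method after $2k$ projections satisfies
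\[
d_C(x)\ge\gamma(\theta)^k\,d_C(x_0)/\sqrt2 .
\]
\end{prp}
\begin{proof}
Let $\tau=\tau(\theta)$, $x_0=0$ and $x^*=(1,\tau,\dots,\tau^{4k-1})$. With $f_i$ the standard basis, put $a_1=f_1$ and $a_i=(f_i-\tau f_{i-1})/\sqrt{1+\tau^2}$ for $i\ge2$. Define $A$ by the equations $\ip{a_i}{x-x^*}=0$ for even $i$, and $B$ by those for odd $i$. Then $C=\{x^*\}$ and $x_0\in A\setminus B$. The $a_i$ of equal parity are orthonormal. If $S$ is the shift $Sf_i=f_{i+1}$, with $Sf_{4k}=0$, then
\[
d_A(x)^2+d_B(x)^2\ge\frac{\|(I-\tau S)(x-x^*)\|^2}{1+\tau^2}\ge\frac{(1-\tau)^2}{1+\tau^2}\,d_C(x)^2=(1-\cos\theta)\,d_C(x)^2 .
\]
The sets are therefore $\theta$-regular. Since $\ip{a_i}{x^*}=0$ for $i\ge2$, both projections map the span of $f_1,\dots,f_j$ into the span of $f_1,\dots,f_{j+1}$. The last $2k$ coordinates of the output thus vanish, and
\[
d_C(x)^2\ge\frac{\tau^{4k}}{1+\tau^{4k}}\|x^*\|^2\ge\tfrac12\gamma(\theta)^{2k}d_C(x_0)^2. \qedhere
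\]
\end{proof}

The leading term in Theorem~\ref{thm:complexity} is therefore exact. The other two bounds are optimal in order. To see this, take $\theta=1/k$ with $k\ge2$, so that $\gamma(\theta)^k\ge e^{-3}$. Then
\[
\max\{d_A(x),d_B(x)\}\ge\sin(\theta/2)\,d_C(x)\ge\frac{d_C(x_0)}{Kk},
\]
which matches Theorem~\ref{thm:gap}. Next, scale the example so that $(2d_C(x_0))^{1-\nu}=\kappa\sin^\nu(\theta/2)$. The error bound of Theorem~\ref{thm:holder} then holds on the ball of radius $2d_C(x_0)$ around $x^*$. On the other hand, $d_C(x)$ is at least $\kappa^{1/(1-\nu)}k^{-\nu/(1-\nu)}$ times a positive constant that depends only on $\nu$.

\section{Manifolds}\label{sec:manifolds}

For prox-regular sets, \eqref{eq:normal} holds with errors $\varepsilon_j$ of the size of the steps. These decay geometrically, while the margin $t_j-\tau_j$ in Theorem~\ref{thm:mono} decays no faster than $1/j$. The argument therefore survives near the intersection.

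\begin{thm}\label{thm:local}
Let $A$ and $B$ be prox-regular at $\bar x\in C$, let $\sr[A,B](\bar x)>0$, and let $\bar\theta<\pi/2$. If $x_0\in A$ is close enough to $\bar x$ and $\hat\theta_0\le\bar\theta$, then GAPA is well defined, $x_k\to x^*\in C$, and $\hat\theta_k\to\theta_\infty\in(0,\pi/2)$. Moreover, \eqref{eq:cons} holds and
\[
\lim_{k\to\infty}\frac{\|x_{k+1}-x^*\|}{\|x_k-x^*\|}=\gamma(\theta_\infty).
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

\begin{rem}
The condition $\hat\theta_0\le\bar\theta$ can be checked after one iteration. If it fails, then $\ell_1\le(\cos\bar\theta+4L\ell_0)\ell_0$ by \eqref{eq:first} below. For $\bar\theta$ near $\pi/2$, the unrelaxed iteration has then made fast progress and can simply be repeated.
\end{rem}

Following \cite{FG23}, we call two $\mathcal C^2$ manifolds $\M$ and $\N$ \emph{regular} at $x\in\M\cap\N$ if $\M\cap\N$ is a $\mathcal C^2$ manifold around $x$ and $\T_{\M\cap\N}(x)=\T_\M(x)\cap\T_\N(x)$. Let $\theta_F(x)$ be the Friedrichs angle between the two tangent spaces. The rate that \cite{FG23} obtains with knowledge of $\theta_F(x^*)$ can now be obtained without it.

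\begin{cor}
Let $A=\M$ and $B=\N$ be regular at $\bar x$, and let $\bar\theta<\pi/2$. If $x_0\in\M$ is close enough to $\bar x$ and $\hat\theta_0\le\bar\theta$, then GAPA converges to a point $x^*\in\M\cap\N$. If the manifolds are regular at $x^*$, the rate is at most $\gamma(\theta_F(x^*))$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:local}, it suffices to show that $\sr[\M,\N](x)\ge\sin(\theta_F(x)/2)$ at every regular point $x$. The projection onto a $\mathcal C^2$ manifold $X\ni x$ is $\mathcal C^1$ near $x$, with Jacobian $\Pi_{\T_X(x)}$ at $x$ \cite{LM}. Let $z\to x$ and $h=z-\Pi_Cz$. For $X\in\{\M,\N,C\}$, the map $I-\Pi_X$ vanishes at $\Pi_Cz$, so
\[
d_X(z)=d_{\T_X(x)}(h)+o(\|h\|).
\]
Now apply Fact~\ref{fact:sub} to the tangent spaces.
\end{proof}

\section{Conclusions}

We have proved that one memoryless rule for the relaxation parameter makes alternating projections optimal on convex sets. It attains the best possible linear rate under linear regularity, and the best possible order under H\"older regularity or no regularity, without being told which case applies. The linear rate extends locally to manifolds and prox-regular sets.

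Our analysis uses the initialization in Definition~\ref{def:gapa} and the assumption that the sets intersect. Other initializations and infeasible problems are not covered.

\appendix
\section{Appendix}
\subsection{Proof of Theorem~\ref{thm:local}}\label{app:local}

Fix an open ball $U$ around $\bar x$ on which both sets satisfy \eqref{eq:prox}, and on which $d_C\le\kappa\max\{d_A,d_B\}$ with $\kappa\ge1$. Put
\[
\underline c=\tfrac12\cos\bar\theta,\qquad \underline\tau=\underline c/2,\qquad
\underline\phi=1/(3\kappa),\qquad \varepsilon_l=36L\ell_{l+1}.
\]
In this proof, $K$ may depend on $L$, $\kappa$ and $\bar\theta$. Note that $\tau(\phi)\ge\frac12\cos\phi$, and that $\tau(\phi)$ is a $K$-Lipschitz function of $\cos\phi$ for $\phi\ge\underline\phi$. Let $(H_j)$ be the following statement:
\begin{itemize}
\item for $0\le l\le j$, we have $v_l,v_{l+1}\ne0$, $\underline c\le c_l\le\cos\underline\phi$ and $t_l\le3$;
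\item for $1\le l\le j$, we have $w_l\ge\underline\tau/(2l)$ and $c_l\ge c_{l-1}-2\varepsilon_{l-1}$, and \eqref{eq:normal} holds at index $l-1$.
\end{itemize}

\emph{Step 1: decay.} Assume $(H_j)$ and $\sum_{l<j}\varepsilon_l\le\zeta\le1/4$. The total variation of $c_0,\dots,c_j$ is then at most $1+4\zeta\le2$. Let $N\ge1$ and $N+3\le i\le j$. Suppose that the variation of $c_l$ on $[i-N-3,i]$ is at most $\zeta$. For $i-N\le l<i$, \eqref{eq:lag} and \eqref{eq:ident} show that
\[
|m_l-\tau_l|,\qquad |m_l'-\tau_{l+1}|,\qquad \delta_l:=|m_l'^2-m_l^2|+4\varepsilon_l
\]
are all at most $K\zeta$. Since $t_{l+1}+u_l\le4$, \eqref{eq:Q} and Lemma~\ref{lem:scalar} give
\begin{equation}\label{eq:window}
w_i\le1/N+KN\zeta+\sqrt{KN\zeta}.
\end{equation}
Let $\mu=(1-\tau(\underline\phi))/2$ and $\varrho=1-\mu$. F, and then fix $\zeta$ so small that \eqref{eq:window} gives $w_i\le\mu$, and hence $t_i\le\varrho$. Each increment of $c_l$ lies in at most $N+3$ of the windows. Thus $t_i\le\varrho$ for all but at most $J=(N+3)(1+2/\zeta)$ indices $i\le j$. At the remaining indices, $t_i\le3$. With $M=(3/\varrho)^J$, we conclude that
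\begin{equation}\label{eq:decay}
\ell_l\le M\varrho^l\ell_0\qquad\text{for }l\le j+1 .
\end{equation}
The constants $\zeta$, $M$ and $\varrho$ depend on neither $j$ nor $x_0$.

\emph{Step 2: induction.} We prove $(H_j)$ and \eqref{eq:decay} together. Since $\ell_0\le\|x_0-\bar x\|$, \eqref{eq:decay} has the following consequences, uniformly in $j$, when $x_0$ is close enough to $\bar x$. All points used below lie in $U$. The sum $\sum_{l\le j}\varepsilon_l$ is at most $\min\{\zeta,\underline c/2\}$. Finally, $(j+1)^2\xi_j$ is as small as we wish, where $\xi_j=\sum_{l=\max(0,j-3)}^j\varepsilon_l$.

We first record how the lower bound on the angles propagates. Suppose that $c_l>0$, $w_l>0$ and $\phi_{l^-}\ge\underline\phi$. We claim that $\phi_l\ge\underline\phi$. This is clear if $\phi_l>\phi_{l^-}$. Otherwise $\tau_l\le\tau(\phi_l)$, so \eqref{eq:b} holds and $0<\|g_l\|\le\sqrt2\,b_l$. The point $q=\Pi_Cp_l$ satisfies $\|q-p_l\|\le\kappa\|g_l\|$. Using \eqref{eq:prox} in the proof of Lemma~\ref{lem:wedge} gives
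\[
\|g_l\|/\sqrt2\le b_l\le\kappa\phi_l\|g_l\|+2L(\kappa+1)^2\|g_l\|^2 .
\]
As $\|g_l\|\le\ell_l+\ell_{l+1}$ is small, the claim follows.

For $j=0$, we have $\ell_1\le\ell_0$ because $x_0\in A$. Applying \eqref{eq:prox} to $p_1$ and $x_0$ gives
\begin{equation}\label{eq:first}
t_0\le c_0+4L\ell_0 .
\end{equation}
Since $|c_0|\ge2\underline c$ and $\ell_0$ is small, $c_0\ge2\underline c$. The claim above gives $\phi_0\ge\underline\phi$. Thus $(H_0)$ holds, and so does \eqref{eq:decay}.

Now assume $(H_j)$ and \eqref{eq:decay}. Since $p_j\in X_{j+2}$ and $u_j\le1$,
\[
\ell_{j+2}\le\|z_{j+2}-p_j\|=\|\alpha_{j+1}v_{j+1}+\tau_j^2v_j\|\le3\ell_{j+1}.
\]
Hence $\|D_j\|\le6\ell_{j+1}$, and \eqref{eq:prox} gives \eqref{eq:normal} at index $j$. The inequalities $c_l\ge c_{l-1}-2\varepsilon_{l-1}$ and \eqref{eq:lag} imply
\[
m_j\ge\tau_{j+1}-K\xi_j,\qquad \tau_{j+1}\ge\tau_j-K\xi_j .
\]
For $j\ge2$, we have $\tau_j\ge\underline\tau$, and so $\tau_j-u_j=\tau_jw_j/(\tau_j+w_j)\ge\underline\tau/(2j+1)$. Therefore
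\[
2m_j-u_j-\varepsilon_j-\tau_{j+1}\ge\frac{\underline\tau}{2j+1}-K\xi_j\ge\frac{\underline\tau}{2j+2}.
\]
This also holds for $j=0$ and $j=1$, because $u_0=u_1=\tau_1=0$, $2m_0=c_0\ge\underline\tau$ and $\tau_2\ge\underline\tau$. By \eqref{eq:A}, $v_{j+2}\ne0$ and $w_{j+1}\ge\underline\tau/(2j+2)$. In particular,
\[
t_{j+1}\ge\tau_j-K\xi_j+\frac{\underline\tau}{2j+2}\ge\tau_j\ge u_j .
\]
Now \eqref{eq:M} gives $c_{j+1}\ge c_j-2\varepsilon_j$, and hence $c_{j+1}\ge c_0-2\sum_{l\le j}\varepsilon_l\ge\underline c$. The claim above gives $\phi_{j+1}\ge\underline\phi$. This proves $(H_{j+1})$, and Step~1 extends \eqref{eq:decay} to $l=j+2$.

\emph{Step 3: the limit.} The sequence $(c_j)$ has bounded variation, so $\phi_j\to\theta_\infty\in(0,\pi/2)$. Also $\varepsilon_j\to0$. The derivation of \eqref{eq:window} used only the variation and the errors within one window. For any fixed $N$ and $\zeta$, it therefore applies to all large $i$. Thus $w_j\to0$ and $t_j\to\tau(\theta_\infty)$, and \eqref{eq:A} gives $\chi_j\to1$. By \eqref{eq:decay}, the limit $x^*$ lies in $U$, where both sets are prox-regular. Lemma~\ref{lem:limit} completes the proof. \qed

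\begin{thebibliography}{99}

\bibitem{BBNPW} H.~H. Bauschke, J.~Y. Bello Cruz, T.~T.~A. Nghia, H.~M. Phan, and X.~Wang, Optimal rates of linear convergence of relaxed alternating projections and generalized Douglas--Rachford methods for two subspaces, \emph{Numer. Algorithms} 73 (2016).

\bibitem{BB} H.~H. Bauschke and J.~M. Borwein, On the convergence of von Neumann's alternating projection algorithm for two sets, \emph{Set-Valued Anal.} 1 (1993).

\bibitem{BC} H.~H. Bauschke and P.~L. Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed., Springer, 2017.

\bibitem{Bello} Y.~Bello-Cruz, On the sharp linear convergence rate of the circumcentered-reflection method on subspaces, arXiv:2606.07888 (2026).

\bibitem{BLY} J.~M. Borwein, G.~Li, and L.~Yao, Analysis of the convergence rate for the cyclic projection algorithm applied to basic semialgebraic convex sets, \emph{SIAM J. Optim.} 24 (2014).

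\bibitem{FG17} M.~F\"alt and P.~Giselsson, Optimal convergence rates for generalized alternating projections, in \emph{56th IEEE Conference on Decision and Control}, 2017, 2268--2274.

\bibitem{FG23} M.~F\"alt and P.~Giselsson, Generalized alternating projections on manifolds and convex sets, \emph{J. Nonsmooth Anal. Optim.} 4 (2023), 7139; arXiv:2101.07286.

\bibitem{HY} L.~A. Hageman and D.~M. Young, \emph{Applied Iterative Methods}, Academic Press, 1981.

\bibitem{KLT} A.~Y. Kruger, D.~R. Luke, and N.~H. Thao, Set regularities and feasibility problems, \emph{Math. Program.} 168 (2018).

\bibitem{LLM} A.~S. Lewis, D.~R. Luke, and J.~Malick, Local linear convergence for alternating and averaged nonconvex projections, \emph{Found. Comput. Math.} 9 (2009).

\bibitem{LM} A.~S. Lewis and J.~Malick, Alternating projections on manifolds, \emph{Math. Oper. Res.} 33 (2008).

\bibitem{LTT} D.~R. Luke, M.~Teboulle, and N.~H. Thao, Necessary conditions for linear convergence of iterated expansive, set-valued mappings, \emph{Math. Program.} 180 (2020).

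\bibitem{NNG} I.~Necoara, Yu.~Nesterov, and F.~Glineur, Linear convergence of first order methods for non-strongly convex optimization, \emph{Math. Program.} 175 (2019).

\bibitem{Nesterov} Yu.~Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.

\bibitem{PRT} R.~A. Poliquin, R.~T. Rockafellar, and L.~Thibault, Local differentiability of distance functions, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{RG} J.~Renegar and B.~Grimmer, A simple nearly optimal restart scheme for speeding up first-order methods, \emph{Found. Comput. Math.} 22 (2022).

\bibitem{RA} V.~Roulet and A.~d'Aspremont, Sharpness, restart, and acceleration, \emph{SIAM J. Optim.} 30 (2020).

\bibitem{Young} D.~M. Young, Iterative methods for solving partial difference equations of elliptic type, \emph{Trans. Amer. Math. Soc.} 76 (1954).

\bibitem{ZC} D.~Zheng and S.~Chen, Polynomial acceleration of alternating projections: Chebyshev acceleration, convergence rates, and retractions, arXiv:2610.06150 (2026).

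\end{thebibliography}
\end{document}
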